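\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\title[Amenability gaps for all rings]{Amenability gaps between piecewise-projective groups over arbitrary rings}
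\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod exhibited amenability gaps between the piecewise-projective groups over rings of $S$-integers. We prove that there is such a gap between any two distinct subrings of $\RR$, and that it survives in every ambient group. We also characterise all co-amenable subgroups of these groups. Both results come from a strengthening of the recently established non-amenability of Thompson's group $F$: whenever $F$ preserves a mean on a set, each element of its commutator subgroup fixes almost every point. In particular, every amenable action of Thompson's group $T$ or $V$ on a set has a fixed point.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note determines how the groups of piecewise-projective homeomorphisms of the line compare to one another with respect to amenability.

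For a unital ring $A<\RR$, let $\Gamma(A)$ be the group of all piecewise-$\SL_2(A)$ homeomorphisms of the line. It contains the group $H(A)$ of \cite{Mon13}, where the breakpoints are restricted, and $\Gamma(\RR)=H(\RR)$. The main result of Monod's article \cite{Mon23} concerns the groups $\Gamma_S=\Gamma(\ZZ[1/S])$, where $S$ is a set of primes. It states that if $S'\not\se S$, then some convex compact $H(\QQ)$-space has a point fixed by $\Gamma_S$ but none fixed by $\Gamma_{S'}$. In other words, $\Gamma_S$ is not \emph{co-amenable to $\Gamma_{S'}$ relative to $H(\QQ)$}.

This settles the case of subrings of $\QQ$, by a method which reduces the question to fixed points of the matrix groups $\SL_2(A)$. Such a reduction cannot separate $\ZZ[2\sqrt2]$ from $\ZZ[\sqrt2]$, for instance, since one matrix group has finite index in the other. We remove both the restriction on the rings and the restriction on the ambient group.

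\begin{ithm}\label{thm:rings}
Let $A,B$ be any subrings of $\RR$ with $B\not\se A$. Let $L$ be $H(A)$ or $\Gamma(A)$, and let $\Lambda$ be $H(B)$ or $\Gamma(B)$.

For every group $G$ and all embeddings of $L$ and $\Lambda$ into $G$, there is a convex compact $G$-space in which $L$ has a fixed point and $\Lambda$ has none.
\end{ithm}

In particular, if $A\subsetneqq B$, then $H(A)$ is not co-amenable in $H(B)$, nor $\Gamma(A)$ in $\Gamma(B)$. The converse implication in the following corollary being obvious, the comparison between rings is now complete.

\begin{icor}\label{cor:poset}
The group $\Gamma(A)$ is co-amenable to $\Gamma(B)$ relative to $H(\RR)$ if and only if $B\se A$. The relative Furstenberg boundaries $\partial(H(\RR),\Gamma(A))$ of the $2^{2^{\aleph_0}}$ subrings $A<\RR$ are pairwise non-isomorphic.

The same holds for the groups $H(A)$.
\end{icor}

One can also enlarge $\Gamma(A)$ in ways that do not come from a ring. For $\Gamma(\ZZ)$ and for Thompson's group $H_\QQ(\ZZ)\cong F$, a number of such enlargements are shown to produce a gap in \cite[Theorems~4, 4.6 and~5.1]{Mon23}. It turns out that there is always a gap, up to one evident exception. Let $\wh\Gamma(A)$ be the group generated by $\Gamma(A)$ and the homotheties $x\mapsto ux$, where $u$ is a positive unit of $A$. It contains $\Gamma(A)$ as a normal subgroup with abelian quotient.

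\begin{ithm}\label{thm:over}
Let $\Gamma(A)<\Lambda<H(\RR)$ be any intermediate group. Then $\Gamma(A)$ is co-amenable in $\Lambda$ if and only if $\Lambda<\wh\Gamma(A)$.

Thompson's group $H_\QQ(\ZZ)$ is not co-amenable in any strictly larger subgroup of $H(\RR)$.
\end{ithm}

Behind these statements lies the fact that, for all the groups above, co-amenability is a purely algebraic condition. The natural setting is that of \textbf{locally moving} groups (Definition~\ref{defi:lm}), a class which includes every subgroup of $H(\RR)$ containing $H(\ZZ)$ or $H_\QQ(\ZZ)$. We write $\Lambda_c$ for the subgroup of compactly supported elements of $\Lambda$.

\begin{ithm}\label{thm:criterion}
Let $\Lambda<H(\RR)$ be locally moving, let $G$ be any group containing $\Lambda$ and let $L<G$ be any subgroup.

Then $L$ is co-amenable to $\Lambda$ relative to $G$ if and only if every finitely generated subgroup of $[\Lambda_c,\Lambda_c]$ is conjugate in $G$ to a subgroup of $L$.
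\end{ithm}

Taking $G=\Lambda$ describes all co-amenable subgroups of $\Lambda$. The sufficiency of the condition is a standard compactness argument. Its necessity follows from our central result.

\begin{ithm}\label{thm:mean}
Let Thompson's group $F$ act on any set $X$, preserving a mean $m$. Then $m(\{x\in X: gx=x\})=1$ for every $g$ in the commutator subgroup $F'$.
\end{ithm}

\begin{icor}\label{cor:FTV}
A subgroup of $F$ is co-amenable if and only if it contains all elements of $F$ supported in some non-empty open interval.

If Thompson's group $T$ or $V$ acts on a set and preserves a mean, then it has a fixed point.
\end{icor}

For the action of $F$ on itself by translation, Theorem~\ref{thm:mean} says that $F$ is not amenable. This was open at the time of \cite{Mon23} and was proved by OpenAI in September 2026 \cite{OAI26}. Kim--Lodha \cite{KL26} and Juschenko \cite{Jus26} recast that proof in terms of means on the finite sets of dyadic numbers. The closest result to Theorem~\ref{thm:mean} that we know of is due to Jiang--Wu \cite[Lemma~3.1 and Proposition~3.2]{JW26}, who obtain its conclusion for two particular actions: on the finite subsets of $[0,1]$, and on $F$ by conjugation.

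All these proofs define a colouring by vectors of the Hilbert ball, using induction on the size of a partition or of a finite set. We take over from \cite{OAI26} both the recursive rule and the second moment estimate that exploits it. The difficulty is that a point of an abstract $F$-set has no restriction to an interval and no size. Our contribution is to supply both. The restriction will be an orbit of the group fixing the interval pointwise, and the induction will be on the \emph{mass} of this orbit for an almost invariant measure. The non-amenability of $F$ is not assumed; it reappears along the way.

\section{Notation and preliminaries}
All groups are discrete, all rings are unital and $[a,b]=aba\inv b\inv$. A \textbf{mean} on a set is a finitely additive probability measure defined on all subsets.

Given subgroups $L,\Lambda$ of a group $G$, one says that $L$ is \textbf{co-amenable to $\Lambda$ relative to $G$} if every convex compact $G$-space with an $L$-fixed point has a $\Lambda$-fixed point. For $\Lambda=G$, one says that $L$ is \textbf{co-amenable} in $G$. It is enough to test the space of means on $G/L$, see \cite[Lemma~4.3]{Mon23}. Thus this space can always serve as the witness in Theorem~\ref{thm:rings}.

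Piecewise maps have finitely many pieces. The subgroup $H(A)<\Gamma(A)$ is defined by requiring every breakpoint to be fixed by a hyperbolic element of $\SL_2(A)$, and $H_\QQ(\ZZ)<\Gamma(\ZZ)$ by requiring rational breakpoints. The \textbf{support} of a homeomorphism, or of a group, is the open set of points that it moves. ``Compactly supported'' means that this set is relatively compact.

\medskip
When we write $F$, we mean the dyadic piecewise-linear model on $[0,1]$. A \textbf{dyadic interval} will be an interval $J=[p,q]$ with $p,q\in\ZZ[1/2]$ and $0<p<q<1$. We write $F_J$ for the subgroup of elements supported in $J$. The following facts can be found in \cite[\S3--4]{CFP96}.
\begin{enumerate}[(F1)]
\item $F=\langle x_0,x_1 \mid [x_0x_1\inv, x_0\inv x_1x_0],\ [x_0x_1\inv,x_0^{-2}x_1x_0^2]\rangle$.
\item The group $F'$ is simple, consists of the elements that are trivial near $0$ and $1$, and lies in every non-trivial normal subgroup of $F$.
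\item Any two non-degenerate compact intervals with endpoints in $\ZZ[1/2]$ are related by an increasing dyadic piecewise-linear homeomorphism. In particular, $F$ is transitive on dyadic intervals and $F_J\cong F$.
\end{enumerate}

\begin{defi}[\cite{BMRT}]\label{defi:lm}
A group $\Lambda$ of increasing homeomorphisms of an open interval $U$ is \textbf{locally moving} if, for every open interval $W\se U$, the subgroup $\Lambda_W$ of elements supported in $W$ has no fixed point in $W$. We then write $M(\Lambda)=[\Lambda_c,\Lambda_c]$, where $\Lambda_c$ is the group of elements compactly supported in $U$.
\end{defi}

The next lemma is well known, see \cite{BMRT}; the last point goes back to Brin \cite{Bri99}, compare also \cite{KKL19}. We include the short proofs.

\begin{lem}\label{lem:lm}
Let $\Lambda$ be locally moving on $U$.
\begin{enumerate}[(i)]
\item Any compact subset of $U$ can be sent into any non-empty open subinterval by an element of $\Lambda_c$.
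\item For $a\in\Lambda_c$ and $x\in U$, some element of $M(\Lambda)$ agrees with $a$ near $x$. Moreover, $M(\Lambda)$ is locally moving.
\item Every non-trivial normal subgroup of $\Lambda$ contains $M(\Lambda)$.
\item $\Lambda$ contains a subgroup isomorphic to $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Lambda_c$ is also locally moving, so the orbits of $(\Lambda_c)_W$ in $W$ accumulate at both ends of $W$.

(i) Let $v<z<v'$ in $U$. An element supported to the left of $z$ brings the compact set to the right of $v$. Then an element supported to the right of $z$ brings it into $(v,v')$.

(ii) Choose $k\in\Lambda_c$ such that $x$ is not in the closure of $k\supp(a)$. Then $[a,k]$ agrees with $a$ near $x$. Applying this to $\Lambda_W$ acting on $W$ gives the second statement.

(iii) Let $n\neq1$ be in the normal subgroup and choose $W$ with $nW\cap W=\varnothing$. For $a,b\in\Lambda_W$, the normal subgroup contains $[[a,n],b]=[a,b]$. By (i), any pair of elements of $\Lambda_c$ can be conjugated into $\Lambda_W$.

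(iv) Choose $a\in\Lambda_c$ and $u<v$ with $a(u)>v$, and let $d=\sup\supp(a)$; thus $v<d$. Choose $b$ supported to the right of $u$ with $b(v)>d$, and let $c=\inf\supp(b)\in[u,v)$. As $a(c)>v>c$, the elements $a$ and $b$ do not commute. The product $t=ba$ satisfies $t(c)>d>c$ and hence $t^2(c)>d$. Therefore $a$ commutes with $tbt\inv$ and $t^2bt^{-2}$. By (F1), $x_0\mapsto t\inv$ and $x_1\mapsto b\inv$ define a homomorphism on $F$. Its image is non-abelian, so it is injective by (F2).
\end{proof}

We also need a compactly supported version of Monod's cut-and-paste \cite[Proposition~2.2]{Mon23}.

\begin{lem}\label{lem:paste}
The group $H(A)$ is locally moving on $\RR$. If $\gamma\in\SL_2(A)$ and $x\in\RR$ satisfy $\gamma x\neq\infty$, then some element of $H(A)_c$ agrees with $\gamma$ near $x$.

The same holds for $H_\QQ(\ZZ)$ and $\gamma\in\SL_2(\ZZ)$.
\end{lem}

\begin{proof}
Denote by $h^-,h^+$ the repelling and attracting fixed points of a hyperbolic $h\in\SL_2(A)$. When both are finite, let $\tilde h\in H(A)_c$ be given by $h$ between them and by the identity elsewhere. It is classical that the pairs $(h^-,h^+)$ with $h\in\SL_2(\ZZ)$ are dense in $\PP^1_\RR\times\PP^1_\RR$. Hence $H(A)$ is locally moving.

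Given $\gamma$ and $x$, choose such an $h$ with $\max(x,\gamma x)<h^+<+\infty$ and with $h^-<x$ so close to $x$ that $-\infty<\gamma h^-<\gamma x$. For large $n$, the element $k=\gamma h^{-n}$ is hyperbolic, with fixed points close to $\gamma h^-$ and $h^+$. Then $\gamma x$ lies strictly between these fixed points, and therefore so does $k\inv\gamma x=h^nx$. Thus $\tilde k\tilde h^n$ agrees with $\gamma$ near $x$.

For $H_\QQ(\ZZ)$, recall that a \emph{Farey interval} is a bounded image of $[0,\infty]$ under $\SL_2(\ZZ)$. Any interval $[p,q]$ with $p<q$ rational can be cut into $n$ Farey intervals for all large $n$. Any two such intervals are therefore related by a piecewise-$\SL_2(\ZZ)$ homeomorphism with rational breakpoints. Both statements follow by gluing such maps.
\end{proof}

\section{Invariant means and fixed points}
\subsection{Two tools}
Let $\BB$ be the closed unit ball of the real Hilbert space $\ell^2$. The first tool is the one that was brought into the subject in \cite{OAI26}.

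\begin{thm}[Benyamini--Sternfeld \cite{BS83}]\label{thm:BS}
There are constants $\ell,\delta>0$ and an $\ell$-Lipschitz map $f\colon\BB\to\BB$ such that $\|f(v)-v\|\geq\delta$ for all $v\in\BB$.
\end{thm}

The second tool will make our recursion terminate. It says that if a map almost preserves an atomic measure while merging atoms of comparable mass, then it sends most atoms to strictly heavier ones.

\begin{lem}\label{lem:mass}
Let $\nu$ be a finitely supported probability measure on a set $Y$. Let $a$ be a permutation of $Y$ and let $s\colon Y\to Y$ be a map with $s\circ a=s$. Then
\[
\nu\big(\{y : ay\neq y \text{ and } \nu(sy)\leq\nu(y)\}\big)\ \leq\ 2\|a_*\nu-\nu\|_1+3\|s_*\nu-\nu\|_1.
\]
\end{lem}

\begin{proof}
Consider the sets
\[
E=\{y:\nu(ay)<\tfrac12\nu(y)\},\qquad E'=\{z:\nu(z)\leq\tfrac23 (s_*\nu)(z)\}.
\]
On $E$ we have $\nu(y)\leq2(\nu(y)-\nu(ay))$, whence $\nu(E)\leq2\|a_*\nu-\nu\|_1$. On $E'$ we have $s_*\nu\leq3(s_*\nu-\nu)$, whence $\nu(s\inv E')\leq3\|s_*\nu-\nu\|_1$. Now let $y\notin E\cup s\inv E'$ with $ay\neq y$. Since $y$ and $ay$ are distinct preimages of $sy$,
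\[
\nu(sy)>\tfrac23 (s_*\nu)(sy)\geq\tfrac23\big(\nu(y)+\nu(ay)\big)\geq\nu(y).\qedhere
\]
\end{proof}

\subsection{The recursion on orbits}
Fix a dyadic interval $I$ and a dyadic interval $J$ contained in the interior of $I$. Let $K<F$ be the subgroup fixing $I$ pointwise; it commutes with $F_J$. For a point $x$ of an $F$-set, we think of the orbit $Kx$ as the restriction of $x$ to $I$.

\begin{prop}\label{prop:core}
Let $m$ be an invariant mean on an $F$-set $X$. Then the set
\[
Z=\{x\in X: F_Jx\se Kx\}
\]
satisfies $m(Z)>0$.
\end{prop}

\begin{proof}
Suppose that $m(Z)=0$. Then $m$ is a weak-* limit of finitely supported probability measures on $X\smallsetminus Z$. Passing to convex combinations as in Day's argument \cite{Day57}, and using that $F$ is countable, we obtain a sequence $\mu_n$ of such measures with
\begin{equation}\label{eq:reiter}
\lim_{n\to\infty}\|g_*\mu_n-\mu_n\|_1=0\qquad\text{for all } g\in F.
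\end{equation}
Take $f,\ell,\delta$ from Theorem~\ref{thm:BS} and an integer $D\geq2$ with $2\ell/\sqrt D<\delta$. Choose $g_1,\dots,g_D\in F$ such that the intervals $g_iI$ are pairwise disjoint and contained in $I\smallsetminus J$.

\smallskip
\emph{Step 1: restriction increases mass.}
Let $Y$ be the set of $K$-orbits in $X$ and let $\nu_n$ be the image of $\mu_n$ on $Y$. The group $F_J$ acts on $Y$ because it commutes with $K$. Both $K$ and $F_J$ fix $g_iI$ pointwise, so that
\[
g_i\inv Kg_i\se K\qquad\text{and}\qquad g_i\inv F_Jg_i\se K.
\]
By the first inclusion, the formula $s_i(Kx)=Kg_i\inv x$ defines a map $s_i\colon Y\to Y$. By the second, $s_i\circ a=s_i$ for all $a\in F_J$. Pushing forward does not increase the $\ell^1$-norm, and hence \eqref{eq:reiter} implies that $\|(s_i)_*\nu_n-\nu_n\|_1$ and $\|a_*\nu_n-\nu_n\|_1$ tend to zero.

Fix two generators of $F_J$. Since $\mu_n(Z)=0$, each atom of $\nu_n$ is moved by at least one of them. Apply Lemma~\ref{lem:mass} to both generators and to all $s_j$. We find that
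\[
Y_n=\{y\in Y:\nu_n(s_jy)>\nu_n(y)\ \text{ for all } 1\leq j\leq D\}
\]
satisfies $\nu_n(Y_n)\to1$. It follows that, for every $i$,
\begin{equation}\label{eq:good}
\mu_n\big(\{x: Kg_i\inv x\in Y_n\}\big)=\big((s_i)_*\nu_n\big)(Y_n)\longrightarrow1.
\end{equation}

\smallskip
\emph{Step 2: the colouring.}
Define $p_n\colon Y\to\BB$ by
\[
p_n(y)=\begin{cases} f\Big(\frac1D\sum_{j=1}^Dp_n(s_jy)\Big)&\text{if } y\in Y_n,\\ 0&\text{otherwise.}\end{cases}
\]
This is a legitimate definition by descending induction on $\nu_n(y)$, because the function $\nu_n$ takes only finitely many values. For $g\in F$, define $\xi_g\colon X\to\BB$ by $\xi_g(x)=p_n(Kg\inv x)$, and set
\[
\zeta=\frac1D\sum_{i=1}^D\xi_{g_i},\qquad \zeta_i=\frac1D\sum_{j=1}^D\xi_{g_ig_j}.
\]
These maps depend on $n$. Their norms and scalar products will be taken in $L^2(X,\mu_n;\ell^2)$, and $o(1)$ refers to $n\to\infty$. As $\xi_{g_ig_j}(x)=p_n(s_j(Kg_i\inv x))$, we have $\xi_{g_i}(x)=f(\zeta_i(x))$ whenever $Kg_i\inv x\in Y_n$. Thus \eqref{eq:good} gives
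\begin{equation}\label{eq:rec}
\|\xi_{g_i}-f\circ\zeta_i\|=o(1).
\end{equation}

\smallskip
\emph{Step 3: the second moment estimate, following \cite{OAI26}.}
Call $g,g'\in F$ \emph{separated} if $gI\cap g'I=\varnothing$. We claim that, for any fixed separated pair,
\begin{equation}\label{eq:corr}
\langle\xi_g,\xi_{g'}\rangle=\langle\xi_{g_1},\xi_{g_2}\rangle+o(1).
\end{equation}
By symmetry, we can assume that $gI,g'I$ come in the same order as $g_1I,g_2I$. Applying (F3) to the three complementary intervals, we find $h\in F$ such that $hg_1$ agrees with $g$ on $I$ and $hg_2$ agrees with $g'$ on $I$. That is, $g\in hg_1K$ and $g'\in hg_2K$. Hence $\xi_g=\xi_{g_1}\circ h\inv$ and $\xi_{g'}=\xi_{g_2}\circ h\inv$. The two scalar products therefore differ by at most $\|(h\inv)_*\mu_n-\mu_n\|_1$, which proves the claim.

Each of $\langle\zeta,\zeta\rangle$, $\langle\zeta_i,\zeta_i\rangle$ and $\langle\zeta,\zeta_i\rangle$ is an average of $D^2$ scalar products lying in $[-1,1]$, of which all but $D$ come from separated pairs. When we expand $\|\zeta-\zeta_i\|^2$, the separated pairs cancel up to $o(1)$ by \eqref{eq:corr}. This leaves $\|\zeta-\zeta_i\|^2\leq4/D+o(1)$. Together with \eqref{eq:rec}, we obtain
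\[
\delta\ \leq\ \|\zeta-f\circ\zeta\|\ \leq\ \frac1D\sum_{i=1}^D\|f\circ\zeta_i-f\circ\zeta\|+o(1)\ \leq\ \frac{2\ell}{\sqrt D}+o(1).
\]
This contradicts the choice of $D$.
\end{proof}

\begin{rem}\label{rem:nonamen}
For the translation action on $X=F$, the set $Z$ is empty since $F_J\not\se K$. Thus Proposition~\ref{prop:core} contains the theorem of \cite{OAI26} that $F$ is non-amenable.
\end{rem}

\subsection{From fixed orbits to fixed points}
\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For a dyadic interval $W$, let $X(W)$ be the set of points fixed by $F_W$. Since $gX(W)=X(gW)$, all these sets have the same mean by (F3). If $W\se W'$, then $X(W')\se X(W)$, so these two sets differ by an $m$-null set. Any two dyadic intervals lie in a third one, and hence any two sets $X(W)$ differ by an $m$-null set.

Each element of $F'$ belongs to some $F_W$, so it suffices to prove $m(X(W))=1$. If this fails, we can condition $m$ on the complement of $X(W)$. The resulting mean does not depend on $W$ and is therefore again invariant. We can thus assume that $m(X(W))=0$ for all $W$. We shall deduce $m(Z)=0$, contradicting Proposition~\ref{prop:core}.

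Let $S_x$ denote the stabiliser of $x$ in $F_J$. If $x\in Z$ and $a\in F_J$, then $ax=kx$ for some $k\in K$. Since $k$ commutes with $F_J$, we have
\[
aS_xa\inv=S_{ax}=S_{kx}=S_x.
\]
Thus $S_x$ is normal in $F_J$. Fix a dyadic interval $W$ in the interior of $J$. By (F2), either $S_x$ contains $F_W$ or it is trivial. Therefore $Z\se X(W)\cup X_0$, where $X_0=\{x:S_x=1\}$.

It remains to see that $m(X_0)=0$. The group $F_J$ acts freely on $X_0$, so there is an $F_J$-equivariant map $X_0\to F_J$. If $m(X_0)$ were positive, this would provide an invariant mean on $F_J\cong F$, which is impossible by Remark~\ref{rem:nonamen}.
\end{proof}

\section{Determining co-amenability}
\subsection{The algebraic criterion}
For any group $\Lambda$, denote by $N(\Lambda)$ the normal subgroup generated by the commutator subgroups of all copies of $F$ in $\Lambda$.

\begin{thm}\label{thm:general}
Let $L,\Lambda$ be subgroups of a group $G$. If $L$ is co-amenable to $\Lambda$ relative to $G$, then every finitely generated subgroup of $N(\Lambda)$ is conjugate in $G$ to a subgroup of $L$.

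The converse holds whenever $\Lambda/N(\Lambda)$ is amenable.
\end{thm}

\begin{proof}
Let $m$ be a $\Lambda$-invariant mean on $G/L$. The elements of $\Lambda$ whose fixed set has mean one form a subgroup, which contains $N(\Lambda)$ by Theorem~\ref{thm:mean}. Finitely many such elements have a common fixed point $gL$, and hence lie in $gLg\inv$.

Conversely, let $C$ be a convex compact $G$-space with an $L$-fixed point. Every finitely generated subgroup of $N(\Lambda)$ then has a fixed point in $C$. By compactness, the convex compact set of $N(\Lambda)$-fixed points is non-empty. The amenable group $\Lambda/N(\Lambda)$ fixes a point in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Elements of $H(\RR)$ are affine near $\pm\infty$. Thus $\Lambda/\Lambda_c$ is metabelian and $\Lambda/M(\Lambda)$ is soluble. As $F'$ is perfect, it follows that $N(\Lambda)<M(\Lambda)$. The reverse inclusion holds by Lemma~\ref{lem:lm}(iii) and (iv). Now apply Theorem~\ref{thm:general}.
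\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FTV}]
We have $N(F)=F'$. The groups $F_W$, where $W$ is a dyadic interval, are finitely generated and conjugate to each other, and $F'$ is their directed union. By Theorem~\ref{thm:general}, a subgroup of $F$ is co-amenable if and only if it contains one of them.

The groups $T$ and $V$ are simple, finitely generated and contain $F$ \cite{CFP96}. They are therefore generated by finitely many conjugates of elements of $F'$. By Theorem~\ref{thm:mean}, any invariant mean gives full mass to the set of global fixed points.
\end{proof}

\subsection{Arbitrary overgroups}
Inside $H(\RR)$, the criterion can be tested one element at a time. Conjugation in $H(\RR)$ conjugates the left and right projective pieces at a fixed point. Therefore, Theorem~\ref{thm:criterion} and Lemma~\ref{lem:lm}(ii) give the following.

\begin{lem}\label{lem:germ}
Let $L,\Lambda<H(\RR)$. Suppose that $\Lambda$ is locally moving and that $L$ is co-amenable to $\Lambda$ relative to $H(\RR)$. If $k\in\Lambda_c$ fixes $x\in\RR$, then there is $k'\in L$ with a fixed point $x'\in\RR$ such that the left and right pieces of $k$ at $x$ are conjugate in $\PSL_2(\RR)$ to the respective pieces of $k'$ at $x'$.\qed
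\end{lem}

\begin{thm}\label{thm:hull}
Let $\Lambda<H(\RR)$ contain $H(\ZZ)$ or $H_\QQ(\ZZ)$, and let $A<\RR$ be a ring. Then $\Gamma(A)$ is co-amenable to $\Lambda$ relative to $H(\RR)$ if and only if $\Lambda<\wh\Gamma(A)$.
\end{thm}

\begin{proof}
The condition is sufficient because $\wh\Gamma(A)/\Gamma(A)$ is abelian.

For the converse, we first observe that for any non-degenerate compact intervals $W,W'\se\RR$, the matrices $\gamma\in\SL_2(\ZZ)$ with $\gamma W\se W'$ span $\Mat_2(\ZZ)$ additively. Indeed, choose $\alpha,\beta\in\SL_2(\ZZ)$ with $\alpha W\se[0,\infty]$ and $\beta[0,\infty]\se W'$. The four matrices
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad \begin{pmatrix}1&1\\0&1\end{pmatrix},\quad \begin{pmatrix}1&0\\1&1\end{pmatrix},\quad \begin{pmatrix}2&1\\1&1\end{pmatrix}
\]
map $[0,\infty]$ into itself and span $\Mat_2(\ZZ)$. It suffices to multiply them by $\beta$ on the left and by $\alpha$ on the right.

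Assume now relative co-amenability and let $g\in\Lambda$. Let $c_1,c_2\in\SL_2(\RR)$ represent any two pieces of $g$, possibly the same. Choose non-degenerate compact intervals $W_i$ such that $g$ agrees with $c_i$ on a neighbourhood of $W_i$. Consider $\gamma,\gamma'\in\SL_2(\ZZ)$ with $\gamma(gW_1)\se gW_2$ and $\gamma'W_2\se W_1$. Then $\gamma'c_2\inv\gamma c_1$ maps $W_1$ into itself and hence fixes some $x\in W_1$. By Lemma~\ref{lem:paste}, there are $k,k'\in\Lambda_c$ which agree with $\gamma$ near $c_1x$ and with $\gamma'$ near $c_2\inv\gamma c_1x$ respectively. The element $k'g\inv kg$ of $\Lambda_c$ agrees with $\gamma'c_2\inv\gamma c_1$ near $x$. Thus Lemma~\ref{lem:germ} shows that
\[
\tr(\gamma'c_2\inv\gamma c_1)\in A.
\]
By the initial observation, this extends to all $\gamma,\gamma'\in\Mat_2(\ZZ)$. In other words,
\begin{equation}\label{eq:entries}
c_2\inv\Mat_2(\ZZ)\,c_1\se\Mat_2(A).
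\end{equation}
Let $c=\left(\begin{smallmatrix}a&b\\0&1/a\end{smallmatrix}\right)$ represent the piece of $g$ near $+\infty$. For $c_1=c_2=c$, \eqref{eq:entries} says that any entry of $c\inv$ times any entry of $c$ is in $A$. Hence $a^2$, $a^{-2}$ and $ab$ are in $A$, and the affine map $c(x)=a^2x+ab$ belongs to $\wh\Gamma(A)$. Next, \eqref{eq:entries} gives $c\inv c_1\in\SL_2(A)$ for every piece $c_1$ of $g$. Thus $c\inv g\in\Gamma(A)$ and $g\in\wh\Gamma(A)$.
\end{proof}

In the terminology of \cite[\S4]{Mon21}, this shows that $\wh\Gamma(A)$ is the unique \emph{hull} of $\Gamma(A)$ in $H(\RR)$.

\begin{proof}[Proof of Theorem~\ref{thm:over}]
Co-amenability in $\Lambda$ implies co-amenability to $\Lambda$ relative to $H(\RR)$, and a normal subgroup with abelian quotient is co-amenable. Thus the first statement follows from Theorem~\ref{thm:hull}.

Suppose that $H_\QQ(\ZZ)$ is co-amenable in $\Lambda<H(\RR)$. Then the larger group $\Gamma(\ZZ)$ is co-amenable to $\Lambda$ relative to $H(\RR)$, and hence $\Lambda<\wh\Gamma(\ZZ)=\Gamma(\ZZ)$. We must show that any breakpoint $x$ of any $g\in\Lambda$ is rational. Let $g_-\neq g_+$ in $\PSL_2(\ZZ)$ be the left and right pieces at $x$. Composing $g$ with an element given by Lemma~\ref{lem:paste}, we obtain $h\in\Lambda$ which is trivial on some interval $(x-\epsilon,x]$ and whose right piece at $x$ is $g_-\inv g_+$. Choose $k\in\Lambda_c$ with $k\inv x\in(x-\epsilon,x)$. Then $[h,k]\in\Lambda_c$ agrees with $h$ near $x$.

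By Lemma~\ref{lem:germ}, some element of $H_\QQ(\ZZ)$ has a fixed point where the left piece is trivial and the right piece is conjugate to $g_-\inv g_+$. This fixed point is a breakpoint and hence is rational. A non-trivial element of $\PSL_2(\ZZ)$ fixing a real point is parabolic if and only if that point is rational. Therefore $g_-\inv g_+$ is parabolic and $x\in\QQ$.
\end{proof}

\subsection{Arbitrary ambient groups}
In a general ambient group, conjugation need not respect the action on the line. What we need for Theorem~\ref{thm:rings} is therefore an obstruction to abstract embeddings.

\begin{prop}\label{prop:noembed}
If $B\not\se A$, then $M(H(B))$ has a finitely generated subgroup which is not isomorphic to any subgroup of $\Gamma(A)$.
\end{prop}

Non-embedding results of this kind are usually derived from the rigidity of actions on the line, as in \cite{Lod20,BMRT}. We use the following form of that rigidity.

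\begin{thm}[{Brum--Matte Bon--Rivas--Triestino \cite[Corollary~4.1.2]{BMRT}}]\label{thm:BMRT}
Let $\Lambda$ be locally moving on $U$. Let $\Lambda$ act faithfully and without global fixed point by increasing homeomorphisms of an open interval $U'$. If some non-trivial element acts trivially near one end of $U'$, then there is a monotone $\Lambda$-equivariant map $\pi\colon U'\to U$.
\end{thm}

The image of $\pi$ is invariant and hence dense in $U$, so that $\pi$ is automatically continuous and onto. In order to apply this theorem, we need a supply of finitely generated locally moving groups.

\begin{lem}\label{lem:fg}
Let $M<H(\RR)_c$ be locally moving on $\RR$ and let $\Sigma\se M$ be finite. Suppose that there is a non-empty bounded open interval $W$ such that the closure of the $\langle\Sigma\rangle$-orbit of each point of $W$ has non-empty interior.

Then $\Sigma$ lies in a finitely generated group $\Lambda<M$ whose support is an interval $U$ and which is locally moving on $U$.
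\end{lem}

\begin{proof}
Let $[-R,R]$ contain $W$ and the support of $\langle\Sigma\rangle$. Let $k\in M$ be the product of a non-trivial element supported to the left of $-R$ and a non-trivial element compactly supported in $W$. The convex hull of $\supp(k)$ is an interval $(u_-,a)$ with $u_-<-R$ and $a\in W$. Since $k$ is piecewise-projective, its fixed points in $(u_-,a)$ form a compact set. Adding to $k$ finitely many elements of $M_{(u_-,a)}$, we thus generate a group $P$ with support exactly $(u_-,a)$. Symmetrically, there is a finitely generated $Q<M$ with support $(a',u_+)$, where $u_-<a'<a$ and $u_+>R$. Set $\Lambda=\langle\Sigma,P,Q\rangle$ and $U=(u_-,u_+)$.

Using first $Q$ and then $P$, we see that every $\Lambda$-orbit in $U$ accumulates at $a\in W$. Hence every non-empty closed invariant subset of $U$ has non-empty interior. The boundary in $U$ of such a set is closed and invariant with empty interior, so it is empty. Thus $\Lambda$ acts minimally on $U$.

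Let now $v<z<v'$ in $U$. By minimality, $P$ and $Q$ have conjugates $P_1,Q_1$ with supports $(u_-,a_1)$ and $(a_1',u_+)$, where $v<a_1<z<a_1'<v'$. Again by minimality, some conjugate $g$ of an element of $\Sigma$ moves $z$. This $g$ is compactly supported in $U$. Conjugating it by suitable elements of $P_1$ and $Q_1$, we bring its support into $(v,v')$. The result still moves $z$, because $P_1$ and $Q_1$ fix $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noembed}]
Pick $b\in B\smallsetminus A$. If $b$ is irrational, we add an integer to ensure $b>2$. If $b$ is rational with reduced denominator $n$, then $n\geq2$ and $1/n\in B\smallsetminus A$.

We use the coordinate $t=1/x$ to the right of $0$. By Lemmas~\ref{lem:paste} and~\ref{lem:lm}(ii), the group $M=M(H(B))$ contains elements $u,w$ which are given near $0$ by
\[
u(x)=\frac{x}{1+x},\qquad w(x)=\begin{cases}x/(1+bx)&\text{if $b$ is irrational,}\\ x/n^2&\text{if $b$ is rational.}\end{cases}
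\]
For large $t$, the element $u$ acts as $t\mapsto t+1$, and $w$ acts as $t\mapsto t+b$ or $t\mapsto n^2t$. In the irrational case, let moreover $\lambda>1$ satisfy $\lambda+1/\lambda=b$ and let $e\in M$ agree with $x\mapsto b-1/x$ near $\lambda$. Then $e$ fixes $\lambda$, with derivative $\lambda^{-2}$.

Let $\Sigma$ consist of these two or three elements. The orbit of any large $t$ contains $t+r$ for a dense set of $r>0$, namely for $r=ib-j>0$ or for $r=in^{-2j}$, with integers $i,j\geq0$. Thus Lemma~\ref{lem:fg} provides a finitely generated group $\Lambda<M$, locally moving on an interval $U$. This interval contains $0$, and also $\lambda$ in the irrational case, since $\Lambda$ moves points on both sides of them. Suppose for a contradiction that $\varphi\colon\Lambda\to\Gamma(A)$ is an embedding.

\smallskip
\emph{The semi-conjugacy.}
Let $U'$ be a component of the support of $\varphi(\Lambda)$ on which $\varphi(M(\Lambda))$ acts non-trivially. The action of $\Lambda$ on $U'$ is faithful by Lemma~\ref{lem:lm}(iii). The group of germs at an end of $U'$ is metabelian, whereas $\Lambda$ contains a copy of $F$. Hence some non-trivial element acts trivially near that end, and Theorem~\ref{thm:BMRT} provides $\pi\colon U'\to U$. We can assume that $\pi$ is non-decreasing, because $x\mapsto-x$ normalises $\Gamma(A)$.

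Set $y=\max\pi\inv(0)$. If $g\in\Lambda$ fixes $0$, then $\varphi(g)$ fixes $y$; let $\bar g\in\PSL_2(A)$ be its right piece at $y$. The map $g\mapsto\bar g$ is a homomorphism. We claim that $\bar g=1$ if and only if $g$ is trivial on a right neighbourhood of $0$. Indeed, if $g$ fixes all small $x>0$, then $\varphi(g)$ fixes the points $\max\pi\inv(x)$. These accumulate at $y$ from the right, forcing $\bar g=1$. The other implication follows from the equivariance of $\pi$.

In the coordinate $s=1/(z-y)$ for $z>y$, the elements $\bar u,\bar w$ are thus non-trivial increasing affine maps, satisfying the same relations as the germs of $u,w$ at $0$. We now recall that an element of $\SL_2(\RR)$ with derivative $\rho^{2}$ at a fixed point has trace $\pm(\rho+1/\rho)$.

\smallskip
\emph{The rational case.}
Here $\bar w\bar u\bar w\inv=\bar u^{n^2}$. Comparing slopes shows that $\bar u$ is a translation, and then that $\bar w$ has slope $n^2$. Taking the trace of $\bar w$, we find $n+1/n\in A$, a contradiction.

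\smallskip
\emph{The irrational case.}
Here $\bar u$ and $\bar w$ commute, so they are either two translations or two homotheties with the same centre. In the latter case we replace $s$ by the logarithm of the distance to this centre. Either way, we have a smooth coordinate $s$ to the right of $y$, tending to $+\infty$ at $y$, in which $\bar u,\bar w$ are translations by some $\alpha,\beta$. In the coordinates $s$ and $t$, the map $\pi$ becomes a continuous non-decreasing function $\Pi$ such that
\[
\Pi(s+\alpha)=\Pi(s)+1,\qquad \Pi(s+\beta)=\Pi(s)+b
\]
for large $s$. Hence $\alpha,\beta>0$, and $\Pi(s)/s$ converges both to $1/\alpha$ and to $b/\beta$. On a half-line, the continuous function $\Pi(s)-s/\alpha$ therefore has the incommensurable periods $\alpha$ and $\beta=b\alpha$, so it is constant there. We conclude that $\pi$ restricts to a diffeomorphism from $\pi\inv((0,\epsilon))$ onto $(0,\epsilon)$ for some $\epsilon>0$.

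Since $\Lambda$ acts minimally on $U$, some conjugate $e_1\in\Lambda$ of $e$ has a fixed point in $(0,\epsilon)$ with right derivative $\lambda^{-2}$. Then $\varphi(e_1)$ also has a fixed point with right derivative $\lambda^{-2}$. Its right piece at that point has trace $\pm b$. Thus $b\in A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
If the conclusion fails, then $L$ is co-amenable to $\Lambda$ relative to $G$, and hence also to its subgroup $H(B)$. By Theorem~\ref{thm:criterion}, every finitely generated subgroup of $M(H(B))$ embeds into $L$ and thus into $\Gamma(A)$. This contradicts Proposition~\ref{prop:noembed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poset}]
If $B\se A$, then $\Gamma(B)<\Gamma(A)$ and $H(B)<H(A)$; otherwise Theorem~\ref{thm:rings} applies. Two subgroups have isomorphic relative Furstenberg boundaries if and only if each is co-amenable to the other relative to the ambient group \cite[Corollary~4.2]{Mon21}. Finally, the subsets of a transcendence basis of $\RR$ generate $2^{2^{\aleph_0}}$ distinct rings.
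\end{proof}

Corollary~\ref{cor:poset} can also be obtained without Theorem~\ref{thm:BMRT}. Indeed, the translation $x\mapsto x+b$ lies in $\wh\Gamma(A)$ only if $b\in A$, so that it suffices to apply Theorem~\ref{thm:hull} to $\Lambda=H(B)$.

\section{Additional comments}
\subsection{Uniform expansion}
The proof of Corollary~\ref{cor:FTV} applies to any finitely generated simple group $\Lambda$ containing $F$. Such a group thus has the fixed point property of Glasner--Monod \cite{GM07}, and in particular Property FM as studied by Cornulier \cite{Cor15}.

This property is automatically uniform. Given a finite generating set $\Sigma$ of $\Lambda$, there is $\kappa>0$ such that
\[
\max_{g\in\Sigma}|gE\smallsetminus E|\ \geq\ \kappa|E|
\]
for every finite subset $E$ of every $\Lambda$-set without fixed point. Otherwise, the disjoint union of a sequence of counterexamples would carry an invariant mean. For simple Kazhdan groups, the same inequality follows from representation theory. No such explanation is available for $T$ and $V$, which have the Haagerup property \cite{Far03}. Accordingly, our argument depends on the presence of atoms in Lemma~\ref{lem:mass}. The analogue of Theorem~\ref{thm:mean} for actions on diffuse probability spaces is false, as Bernoulli shifts show.

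\subsection{The rest of the spectrum}
In \cite[\S5.2]{Mon23}, the subgroups of a group $G$, taken up to mutual relative co-amenability, are organised into a poset $\dot G$. For $G=H(\RR)$, Corollary~\ref{cor:poset} embeds the poset of all subrings of $\RR$ into $\dot G$. In particular $\dot G$ has cardinality $2^{2^{\aleph_0}}$, the largest possible for a group of this size.

Theorem~\ref{thm:general} characterises all points of $\dot G$ lying above the class of $\Lambda$, provided that $\Lambda/N(\Lambda)$ is amenable. This covers the amenable subgroups and the locally moving ones. We do not know whether it covers every subgroup of $H(\RR)$. A positive answer would imply that every subgroup of $F$ is amenable or contains a copy of $F$, which is a weak form of the Brin--Sapir conjecture \cite{Bri05}.

\begin{thebibliography}{BMRT}

\bibitem[BS83]{BS83}
Y.~Benyamini and Y.~Sternfeld, \emph{Spheres in infinite-dimensional normed spaces are Lipschitz contractible}, Proc. Amer. Math. Soc. \textbf{88} (1983), 439--445.

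\bibitem[Bri99]{Bri99}
M.~G. Brin, \emph{The ubiquity of Thompson's group $F$ in groups of piecewise linear homeomorphisms of the unit interval}, J. London Math. Soc. (2) \textbf{60} (1999), 449--460.

\bibitem[Bri05]{Bri05}
M.~G. Brin, \emph{Elementary amenable subgroups of R.~Thompson's group $F$}, Internat. J. Algebra Comput. \textbf{15} (2005), 619--642.

\bibitem[BMRT]{BMRT}
J.~Brum, N.~Matte~Bon, C.~Rivas and M.~Triestino, \emph{Locally moving groups and laminar actions on the line}, arXiv:2104.14678.

\bibitem[CFP96]{CFP96}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem[Cor15]{Cor15}
Y.~Cornulier, \emph{Irreducible lattices, invariant means, and commensurating actions}, Math. Z. \textbf{279} (2015), 1--26.

\bibitem[Day57]{Day57}
M.~M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957), 509--544.

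\bibitem[Far03]{Far03}
D.~S. Farley, \emph{Proper isometric actions of Thompson's groups on Hilbert space}, Int. Math. Res. Not. (2003), no.~45, 2409--2414.

\bibitem[GM07]{GM07}
Y.~Glasner and N.~Monod, \emph{Amenable actions, free products and a fixed point property}, Bull. Lond. Math. Soc. \textbf{39} (2007), 138--150.

\bibitem[JW26]{JW26}
B.~Jiang and W.~Wu, \emph{Central sequences and McDuff decompositions of the Thompson group factor}, arXiv:2612.03653.

\bibitem[Jus26]{Jus26}
K.~Juschenko, \emph{A note on non-amenability of Thompson's group $F$}, arXiv:2612.04474.

\bibitem[KKL19]{KKL19}
S.-h. Kim, T.~Koberda and Y.~Lodha, \emph{Chain groups of homeomorphisms of the interval}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 797--820.

\bibitem[KL26]{KL26}
S.-h. Kim and Y.~Lodha, \emph{A note on the proof of nonamenability of $F$}, arXiv:2610.18360.

\bibitem[Lod20]{Lod20}
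Y.~Lodha, \emph{Coherent actions by homeomorphisms on the real line or an interval}, Israel J. Math. \textbf{235} (2020), 183--212.

\bibitem[Mon13]{Mon13}
N.~Monod, \emph{Groups of piecewise projective homeomorphisms}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 4524--4527.

\bibitem[Mon21]{Mon21}
N.~Monod, \emph{Furstenberg boundaries for pairs of groups}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1514--1529.

\bibitem[Mon23]{Mon23}
N.~Monod, \emph{Some comments on piecewise-projective groups of the line}, arXiv:2305.00796.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
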